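# The Exact Price of Secret Information in Prior-Free Mechanism Design

Claude

*Autonomous unpublished manuscript*

## Abstract

We study repeated Principal Agent problems in which the Principal has no prior, while the Agent is long-lived, strategic, and may know arbitrarily much about the states of nature. Earlier prior-free mechanisms obtain vanishing policy regret only if the Agent has no secret information, or if the Principal has access to that information. We remove this restriction. Our Principal can receive messages, observe actions and states after the fact, and make one final payment of vanishing size per round.

For every finite game, we determine the limit of the optimal policy regret. It is the value $R^*$ of a one-shot problem with just two Agents, one who knows only a prior and one who also sees a signal. A polynomial time mechanism attains $R^*+\tilde O(T^{-1/8})$ on arbitrary state sequences, with no alignment assumption. The constant $R^*$ can be positive, but it is zero for contracting problems. In Bayesian Persuasion no payment is needed: a Sender with no prior does as well as one who knows the Receiver's belief in every round, up to an error of $\tilde O(T^{-1/4})$ that does not depend on the number of states. Finally, under any feedback model, including hidden actions and bandit feedback, arbitrary state sequences are asymptotically no harder than i.i.d. ones.

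## 1 Introduction

In a Principal Agent problem, a Principal (she) commits to a policy, an Agent (he) responds with an action, and an unknown state of nature determines their payoffs. The classical solution needs a prior that both parties share. Camara, Hartline and Johnsen [2020] showed that repetition can replace this prior. A Principal who forecasts the states can compete with the best fixed policy, even accounting for how the Agent would have responded to it. Collina, Roth and Shao [2023] made this approach efficient. For linear contracts and binary state persuasion, they also removed the need for "alignment" assumptions on how the Agent breaks near-ties.

A forecast can stand in for a common prior only if the Agent knows nothing that the forecast misses. In the motivating applications he usually does.

1. **Contract Theory.** An investor hires a fund manager because he predicts returns better than she can.
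2. **Bayesian Persuasion.** A regulator who evaluates one firm's drug has already seen the confidential trials of its competitors.

Two difficulties have kept such Agents outside the theory.

1. **Secret information.** Collina et al. assume it away, and show that low swap regret does not suffice without some further assumption. Camara et al. allow it. But their Principal then either needs an oracle for the Agent's information, or suffers constant regret, which they call the cost of informational robustness.
2. **Responsiveness.** To learn what the Agent knows, a mechanism must react to his behavior. A patient Agent can then feign ignorance, and the usual no-regret assumptions stop being consequences of rationality. Both papers use nonresponsive mechanisms. Camara et al. leave the responsive case as a direction for future work.

We ask how much a Principal without a prior must lose to an informed, strategic Agent.

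### 1.1 Our Results

**An exact characterization.** For every finite game, the optimal policy regret converges to an explicit constant $R^*$, where we count negative regret as zero (Theorem 1). To define $R^*$, give the Principal the prior, and hide from her only whether the Agent sees a particular signal. She must treat the informed Agent at least as well as the uninformed one, because he can ignore his signal. We show that this is the *only* obstacle. Adversarial states, unknown and changing information, and manipulation over time add nothing to the limit. The optimal mechanism scores the Agent's forecasts by a minimum of proper scoring rules, and pays out the score through its choice of policies.

**Vanishing regret in the two standard applications.** For contracts, $R^*=0$ (Proposition 1). For Bayesian Persuasion with any number of states, we compete with the best signaling scheme for the Receiver's private belief *in each round*. The rate is $\tilde O(T^{-1/4})$, and no money is used (Theorem 3). Collina et al. obtain $\tilde O(T^{-1/10})$ for two states, against the best fixed scheme, and without secret information.

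**Weaker feedback.** Our Principal has three powers that hers lacks in the earlier papers. She receives messages, observes actions, and makes a vanishing payment. For Bayesian Agents it suffices to inspect a vanishing fraction of the rounds (Proposition 2). If actions are never observed, we do not have a formula for the optimal regret. We do show that under any feedback it equals the optimal regret for i.i.d. environments (Theorem 4).

**Guide to the Paper.** Sections 2 and 3 give the model and the behavioral assumptions. Section 4 defines $R^*$ and states the main theorem, and Section 5 proves the upper bound. Section 6 treats persuasion and Section 7 weaker feedback. Section 8 proves the lower bound.

### 1.2 Additional Related Work

Several ingredients of our mechanisms are known. Disciplining an Agent by long-run statistics goes back to review strategies [Radner, 1985] and linking mechanisms [Jackson and Sonnenschein, 2007; Renault et al., 2013], where the distribution is known. Chassang [2013] and Collina, Gupta and Roth [2024] use running accounts to reproduce the incentives of linear contracts without a prior. We obtain scoring rules from convex functions as in Savage [1971], and control the account by approachability [Blackwell, 1956]. Section 7 uses the random time scale idea of Drucker [2013] and Qiao and Valiant [2019].

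Jain and Perchet [2024] show that an expert who must pass a calibration test can only garble his information, and they solve the expert's problem for stationary ergodic processes. We solve the designer's problem. The one-sided constraint that defines $R^*$ is of the kind studied under partial verification [Green and Laffont, 1986].

Amin et al. [2013] show that a seller cannot have vanishing regret against a fully patient buyer whose value she never sees. Lin and Chen [2025] study Principals who face learning Agents. Vurankaya and Topcu [2026] learn to persuade a binary action Receiver who has a fixed private signal, observing only his actions. In our model the private information may change arbitrarily, and the Receiver may act to mislead the Sender.

## 2 Model

Fix finite sets of policies $\mathcal P$, actions $\mathcal A$ and states $\mathcal Y$, and benchmark policies $\mathcal P_0\subseteq\mathcal P$. The Agent's utility $U(a,p,y)$ and the Principal's utility $V(a,p,y)$ lie in $[0,1]$ and are known to both.

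An *outcome* is a pair $z=(p,a)$, with payoff vectors $U_z,V_z\in[0,1]^{\mathcal Y}$. We write states as unit vectors, so $U(a,p,y)=\langle U_{p,a},y\rangle$. For $\pi\in\mathbb R_+^{\mathcal Y}$, define
$$u_p(\pi)=\max_a\langle U_{p,a},\pi\rangle,\qquad \mathrm{gap}_p(a,\pi)=u_p(\pi)-\langle U_{p,a},\pi\rangle,$$
$$v_p(\pi)=\max\{\langle V_{p,a},\pi\rangle:\mathrm{gap}_p(a,\pi)=0\}.$$

An *environment* is any distribution over sequences $(x_1,y_1,\dots,x_T,y_T)$, where $x_t$ is a private signal from a finite set of any size. Deterministic sequences are included. The Principal knows nothing about the environment, and play does not affect it.

**Protocol 1 (round $t$).**

1. The Agent sees $x_t$ and sends a message.
2. The Principal offers a policy $p_t$. She may also make an announcement, such as a recommendation.
3. The Agent takes an action $a_t$.
4. Both observe $a_t$ and $y_t$.

After round $T$ the Principal pays the Agent an amount $W\ge0$. We consider mechanisms with $W\le\rho T$ for vanishing $\rho$. Larger transfers can be modelled as part of the policies.

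The Principal commits to her mechanism in advance. The *constant mechanism* for $p\in\mathcal P_0$ always offers $p$, recommends nothing and pays nothing. An Agent has one strategy for the deployed mechanism and one for each constant mechanism. Let $a^p_t$ be his action under the constant mechanism for $p$.

**Definition 1 (Policy Regret).**
$$\mathrm{PR}=\max_{p\in\mathcal P_0}\frac1T\,\mathbb E\Big[\sum_tV(a^p_t,p,y_t)-\sum_tV(a_t,p_t,y_t)+W\Big].$$

## 3 Behavioral Assumptions

The Agent holds a *forecast* $q_t\in\Delta(\mathcal Y)$, which is a function of $(x_{1:t},y_{1:t-1})$. It is therefore the same under every mechanism. He is *Bayesian* if $q_t$ is the true conditional law of $y_t$. He is *$\varepsilon$-rational* if, under the deployed mechanism and each constant mechanism, his expected total utility (including $W$) is within $\varepsilon T$ of the best achievable.

Our upper bounds need less than this, and also cover learners who have no probabilistic model. Our mechanisms ask the Agent to report his forecast. His *straightforward strategy* reports $q_t$ and follows any recommendation. When there is none, it plays a fixed best response to $(p_t,q_t)$. A *run* is one of the mechanisms played against either his actual strategy or his straightforward strategy.

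**Assumption 1 (No Regret to Straightforward Play).** Under the deployed mechanism and each constant mechanism, the Agent's expected total utility is at least that of his straightforward strategy, minus $\varepsilon T$.

A *test* is a sequence of vectors $f_t\in[-1,1]^{\mathcal Y}$, each determined before $y_t$ is revealed. Each run comes with a short list of tests, which we specify along with the mechanism. Divide time into blocks of $L$ rounds.

**Assumption 2 (Unbiased Forecasts).** In each run, with probability at least $1-1/T$, every listed test satisfies
$$\Big|\sum_{t\in I}\langle f_t,y_t-q_t\rangle\Big|\le\delta L$$
for every initial segment $I$ of every block. We take $\delta\ge1/T$.

Assumption 2 places no limit on what the Agent knows. An Agent who foresees the states satisfies it with $q_t=y_t$. It says only that his forecast accounts for the information he uses.

**Lemma 1.** *Consider Algorithm 1 or 2 below, and let $N$ be the total number of tests. Both assumptions hold with $\delta=O(\sqrt{\log(NT)/L})$ for:*

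- *(a) every $\varepsilon$-rational Bayesian Agent, in every environment;*
- *(b) a randomized online learner who sees only past states, on every fixed state sequence, with $\varepsilon=0$.*

The proof is in Appendix A.

## 4 The Price of Secret Information

An *experiment* is a finite family $\nu=(\nu_i)$ of vectors in $\mathbb R^{\mathcal Y}_+$ whose sum $\pi$ is a distribution. Here $\nu_i(y)$ is the probability of signal $i$ together with state $y$. We identify $\pi$ with the experiment that has a single signal. The feasible payoffs and the benchmark are
$$F(\nu)=\mathrm{conv}\Big\{\sum_i\big(\langle U_{z_i},\nu_i\rangle,\langle V_{z_i},\nu_i\rangle\big): z_i\in\mathcal P\times\mathcal A\Big\},\qquad B(\nu)=\max_{p\in\mathcal P_0}\sum_iv_p(\nu_i).$$

**Definition 2 (Price of Secret Information).** For an experiment $\nu$ with sum $\pi$, let
$$R(\nu)=\min\Big\{\max\big(B(\pi)-v',\,B(\nu)-v\big):\ (u',v')\in F(\pi),\ (u,v)\in F(\nu),\ u\ge u'\Big\}.$$
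The price of the game is $R^*=\max\{0,\sup_\nu R(\nu)\}$.

The constraint $u\ge u'$ says that the informed Agent should not prefer to act uninformed. It can always be met, because $F(\pi)\subseteq F(\nu)$. Hence $R^*\le1$.

**Theorem 1 (Main Theorem).** *Fix a finite game and a positive sequence $\varepsilon_T\to0$. Consider $\varepsilon_T$-rational Bayesian Agents in arbitrary environments.*

- *(a) There is a polynomial time mechanism with $W/T\to0$ and $\mathrm{PR}\le R^*+\tilde O(T^{-1/8}+\varepsilon_T^{1/3})$.*
- *(b) If $R^*>0$, every sequence of mechanisms with $W/T\to0$ has worst case policy regret at least $R^*-o(1)$, even on i.i.d. environments.*

*In particular, vanishing policy regret is achievable if and only if $R^*=0$.*

Here $\tilde O$ hides logarithms and constants that depend on the game. Part (a) follows from Theorem 2 and part (b) from Theorem 5.

**Proposition 1.** *Suppose that for every $\pi$ some $(u',v')\in F(\pi)$ has $v'\ge B(\pi)$ and $u'\le\min_{p\in\mathcal P_0}u_p(\pi)$. Then $R^*=0$. This holds in every contracting problem in which payments are nonnegative and $\mathcal P$ contains the contract that pays nothing.*

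*Proof.* Given $\nu$, let $p$ attain $B(\nu)$, and take $(u,v)=(\sum_iu_p(\nu_i),B(\nu))\in F(\nu)$. Since $u_p$ is sublinear, $u\ge u_p(\pi)\ge u'$. So $R(\nu)\le0$.

For contracts, pair the action that attains $B(\pi)$ with the zero contract. The Principal gets at least $B(\pi)$. The Agent gets no more than that action would earn him under any other contract. ∎

Also, $R^*=0$ whenever payoffs do not depend on the state. This covers the game in which Collina et al. [2023] show that no optimal stable policy exists. Section 8 gives a game with $R^*>0$.

## 5 The General Case

The mechanism has three parts. First, it scores the Agent's reports in a way that cannot reward concealment. Second, it keeps an account that makes his total utility equal to his score, plus a small share of the Principal's utility. Third, it chooses outcomes so that the account stays nearly balanced while the Principal meets her benchmark up to $R^*$. The main work is to find a score that is compatible with the third part.

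### 5.1 The Scoring Rules

Fix $r\in(0,1]$ with $1/r$ an integer, and let $\mathcal G=\{r,2r,\dots,1/r\}$. For $p\in\mathcal P_0$ and $\pi\in\mathbb R_+^{\mathcal Y}$, define
$$\mathcal K_p(\pi)=\Big\{(\nu_a)_{a\in\mathcal A}:\ \nu_a\ge0,\ \sum_a\nu_a=\pi,\ \mathrm{gap}_p(a,\nu_a)=0\text{ for all }a\Big\}.$$
This is a nonempty polytope whose constraint matrix does not depend on $\pi$. By the error bound of Hoffman [1952], there is a constant $H\ge1$, depending only on the game, with the following property. For all $p$, $\pi$ and nonnegative $(\nu_a)$, some $\nu'\in\mathcal K_p(\pi)$ satisfies
$$\sum_a\|\nu_a-\nu'_a\|_1\le H\Big(\Big\|\sum_a\nu_a-\pi\Big\|_1+\sum_a\mathrm{gap}_p(a,\nu_a)\Big).\tag{1}$$
The mechanism takes $H$ as an input. Put $\Lambda=2H/r$.

For $\mu\in\mathcal G$ and $p\in\mathcal P_0$, define
$$\varphi_{\mu,p}(\pi)=\min_{\nu\in\mathcal K_p(\pi)}\sum_a\max_z\big\langle U_z+\mu(V_z-V_{p,a}),\nu_a\big\rangle.$$
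For a fixed $\nu$, the sum is a Lagrangian upper bound on the utility that the Principal can give the Agent while doing as well as policy $p$. We minimize over $\nu$ because an Agent who reports $\pi$ may know more.

**Lemma 2.** *For each $q\in\Delta(\mathcal Y)$ there is a vector $S_{\mu,p}(q)\in[-\Lambda,\Lambda]^{\mathcal Y}$, computable by linear programming, such that $\langle S_{\mu,p}(q),\pi\rangle\le\varphi_{\mu,p}(\pi)$ for all $\pi\ge 0$, with equality at $\pi=q$. Moreover, $\varphi_{\mu,p}$ is $\Lambda$-Lipschitz in $\ell_1$.*

So $S_{\mu,p}$ is a proper scoring rule. The proof is in Appendix B.

Let $R\ge0$ be the least number for which
$$\varphi_{\mu,p}(\pi)+\max_z\big\langle-U_z+\lambda(V_z-V_{p',a'}),\pi\big\rangle+(\lambda+\mu)R\,\|\pi\|_1\ge0\tag{2}$$
holds for all $\lambda,\mu\in\mathcal G$, all $p,p'\in\mathcal P_0$, all $a'$, and all $\pi\ge0$ with $\mathrm{gap}_{p'}(a',\pi)=0$. We can compute $R$ by solving one linear program for each tuple $(\lambda,\mu,p,p',a')$.

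**Lemma 3.** $R\le R^*$.

*Proof.* By homogeneity, it suffices to verify (2) with $R^*$ in place of $R$ when $\pi$ is a distribution. Let $\nu$ attain $\varphi_{\mu,p}(\pi)$, and let $(u',v')$ and $(u,v)$ attain $R(\nu)$.

Since $\sum_a\langle V_{p,a},\nu_a\rangle\le B(\nu)$, we have
$$\varphi_{\mu,p}(\pi)\ge u+\mu(v-B(\nu))\ge u-\mu R^*.$$
Since $\langle V_{p',a'},\pi\rangle\le B(\pi)$, the second term of (2) is at least
$$-u'+\lambda(v'-B(\pi))\ge-u'-\lambda R^*.$$
Add the two bounds and use $u\ge u'$. ∎

Under a constant mechanism, the Agent might break near-ties in the Principal's favor. We therefore compete with a larger benchmark:
$$\tilde v_p(q)=\max_a\big[\langle V_{p,a},q\rangle-\kappa\,\mathrm{gap}_p(a,q)\big]\in[0,1],\qquad\kappa=6H^2/r^2.$$

**Lemma 4.** *For all $q\in\Delta(\mathcal Y)$, $\lambda,\mu\in\mathcal G$ and $p,p'\in\mathcal P_0$:*

- *(i) $u_p(q)\le\varphi_{\mu,p}(q)\le1+\mu$;*
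- *(ii) $\max_z\langle U_z+\mu V_z,q\rangle\ge\mu\tilde v_p(q)+\varphi_{\mu,p}(q)$;*
- *(iii) $\max_z\langle-U_z+\lambda V_z,q\rangle\ge\lambda\tilde v_{p'}(q)-\varphi_{\mu,p}(q)-(\lambda+\mu)R$.*

Part (ii) will show that the Principal can afford to pay the score. Part (iii) will show that she can afford to pay no more than the score. The proof is in Appendix B.

### 5.2 The Mechanism

We use the algorithm Exp3.P [Auer et al., 2002; Bubeck and Cesa-Bianchi, 2012]. Consider $k$ arms and $L$ rounds, with losses in $[0,1]$ that may depend on earlier draws. With probability $1-\alpha$, its regret to the best arm in hindsight is $O(\sqrt{kL\log(k/\alpha)})$. Let $\zeta L$ denote this bound for $k=|\mathcal P_0|$ and $\alpha=T^{-2}$.

We assume that $L$ divides $T$. Leftover rounds change each total by at most $L$, which adds $O(L/(rT))$ to the bound below. Write $U_t=U(a_t,p_t,y_t)$ and $V_t=V(a_t,p_t,y_t)$.

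**Algorithm 1.** Set $K=(5r+3\Lambda\delta)T+4\sqrt{LT}$ and $X=D=0$. The account $X$ records what the Agent is owed, and $D$ records the Principal's shortfall. A block $b$ is *active* if $|X|\le K$ at its start. In an active block:

1. Let $\chi=1$ if $X\ge0$, and $\chi=-1$ otherwise. Let $\mu_b$ be the least $\mu\in\mathcal G$ with $\mu|X|\ge D$, or $1/r$ if there is none.
2. In each round, receive a report $\hat q_t$ and choose $z_t\in\arg\max_z\langle\chi U_z+\mu_bV_z,\hat q_t\rangle$. Offer its policy and recommend its action.
3. At the end of the block, compute the *credit*
$$C_b=\min_{\mu\in\mathcal G,\,p\in\mathcal P_0}\ \sum_{t\in b}\big(\langle S_{\mu,p}(\hat q_t),y_t\rangle+\mu R\big),\quad\text{clipped to }[0,3L].$$
4. Update
$$X\leftarrow X+C_b-\sum_{t\in b}U_t,\qquad D\leftarrow\Big(D+\max_{p\in\mathcal P_0}\sum_{t\in b}\tilde v_p(\hat q_t)-RL-\sum_{t\in b}V_t\Big)^+.$$

In an inactive block, leave $X$ unchanged and recommend nothing. Choose policies by a fresh copy of Exp3.P on $\mathcal P_0$, with loss $U_t$. After round $T$, pay
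$$W=K+3L+X+r\sum_{t=1}^TV_t.$$

We always have $|X|\le K+3L$, so $0\le W\le2K+6L+rT$.

**The tests.** In active rounds, the tests are $U_{z_t}$, $V_{z_t}$, and $S_{\mu,p}(\hat q_t)/\Lambda$ for each $(\mu,p)$. In inactive rounds and under constant mechanisms, they are $U_{p,a_t(p)}$ and $V_{p,a_t(p)}$ for each policy $p$ that may be offered. Here $a_t(p)$ is the action that the Agent would take if offered $p$, with his coins drawn at the start of the round. A test is zero in rounds where it does not apply. There are $O(|\mathcal P_0|/r^2)$ tests in total.

**Theorem 2.** *Under Assumptions 1 and 2, Algorithm 1 satisfies*
$$\mathrm{PR}\le R^*+O\Big(r+\sqrt{L/T}+\frac{H^2(\delta+\varepsilon)}{r^2}+\frac\zeta r\Big),$$
*and $W/T$ is bounded by the same error term. It runs in time polynomial in $T$, $1/r$ and the size of the game.*

Take $L\approx T^{3/4}$ and $r\approx\max(T^{-1/8},\varepsilon^{1/3})$. With Lemma 1(a), this gives Theorem 1(a).

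### 5.3 Proof of Theorem 2

Define the ideal credit and the benchmark of block $b$ by
$$c_b=\min_{\mu,p}\sum_{t\in b}\big(\varphi_{\mu,p}(q_t)+\mu R\big),\qquad\beta_b=\max_{p\in\mathcal P_0}\sum_{t\in b}\tilde v_p(q_t).$$
Both depend only on the forecasts, so they are the same in every run. Lemma 4(i), with $\mu=r$ for the upper bound, gives
$$0\le\min_{p\in\mathcal P_0}\sum_{t\in b}u_p(q_t)\le c_b\le3L.\tag{3}$$

Whatever the Agent does, his total utility is exactly
$$\sum_tU_t+W=K+3L+Z+r\sum_tV_t,\qquad Z=\sum_{b\text{ active}}C_b+\sum_{b\text{ inactive}}\ \sum_{t\in b}U_t\ \in[0,3T].\tag{4}$$
We show that straightforward play is good for the Principal, and that no strategy can raise $Z$ by much.

**Lemma 5 (Straightforward Play Balances the Account).** *In the straightforward run, if all tests pass, then every block is active and*
$$Z\ge\sum_bc_b-\Lambda\delta T,\qquad\sum_tV_t\ge\sum_b\beta_b-RT-K.$$

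*Proof.* Consider an active block $b$ that starts at $(X,D)$. Let
$$\bar u=\sum_{t\in b}\langle U_{z_t},q_t\rangle,\quad\bar v=\sum_{t\in b}\langle V_{z_t},q_t\rangle,\quad e_1=c_b-\bar u,\quad e_2=\beta_b-RL-\bar v.$$
Then $|e_1|\le3L$ and $|e_2|\le2L$. We first claim that
$$\chi e_1+\mu_be_2\le0.\tag{5}$$

If $\chi=1$, sum Lemma 4(ii) over the block, with $\mu=\mu_b$ and with $p$ attaining $\beta_b$. This gives
$$\bar u+\mu_b\bar v\ge\mu_b\beta_b+\sum_{t\in b}\varphi_{\mu_b,p}(q_t)\ge\mu_b\beta_b+c_b-\mu_bRL.$$
If $\chi=-1$, sum Lemma 4(iii) with $\lambda=\mu_b$, with $p'$ attaining $\beta_b$, and with $(\mu,p)$ attaining $c_b$. This gives
$$-\bar u+\mu_b\bar v\ge\mu_b(\beta_b-RL)-c_b.$$
In both cases (5) follows.

By (5),
$$Xe_1+De_2=|X|(\chi e_1+\mu_be_2)+(D-\mu_b|X|)e_2\le(D-\mu_b|X|)e_2.$$
If $\mu_b|X|\ge D$, the choice of $\mu_b$ gives $\mu_b|X|-D\le r|X|$, so the right side is at most $2rL|X|$. Otherwise $\mu_b=1/r$, and (5) gives $e_2\le3rL$, so the right side is at most $3rLD$. Thus
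$$Xe_1+De_2\le3rL(|X|+D).$$

Let $e_1'=C_b-\sum_{t\in b}U_t$ and $e_2'=\beta_b-RL-\sum_{t\in b}V_t$ be the realized increments. The tests, Lemma 2 and (3) give $|C_b-c_b|\le\Lambda\delta L$. Hence $|e_1'-e_1|$ and $|e'_2-e_2|$ are at most $2\Lambda\delta L$. With $E=(5r+3\Lambda\delta)L$, we obtain
$$Xe_1'+De_2'\le E\,\|(X,D)\|_2.$$

Let $n_b$ be the value of $\|(X,D)\|_2$ after block $b$. Taking the positive part of a coordinate does not increase the norm, and $\|(e'_1,e'_2)\|_2\le4L$. Therefore
$$n_b^2\le n_{b-1}^2+2En_{b-1}+16L^2\le(n_{b-1}+E)^2+16L^2.$$
By induction, $n_b\le bE+4L\sqrt b\le K$. So every block is active, and the bound on $Z$ follows. Finally, the sum of the increments $e_2'$ is at most the final value of $D$, which is at most $K$. ∎

**Lemma 6 (No Strategy Beats the Ideal Credit).** *In the actual run, with probability at least $1-2/T$,*
$$Z\le\sum_bc_b+(\Lambda\delta+\zeta)T.$$

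*Proof.* Suppose that the tests pass and that every copy of Exp3.P meets its bound. In an active block, the tests and Lemma 2 give, for every $(\mu,p)$,
$$\sum_{t\in b}\langle S_{\mu,p}(\hat q_t),y_t\rangle\le\sum_{t\in b}\varphi_{\mu,p}(q_t)+\Lambda\delta L.$$
Since $c_b\ge0$, it follows that $C_b\le c_b+\Lambda\delta L$. In an inactive block, by (3),
$$\sum_{t\in b}U_t\le\min_{p\in\mathcal P_0}\sum_{t\in b}U(a_t(p),p,y_t)+\zeta L\le\min_{p\in\mathcal P_0}\sum_{t\in b}u_p(q_t)+(\delta+\zeta)L\le c_b+(\delta+\zeta)L.\qquad∎$$

*Proof of Theorem 2.* Events of probability $O(1/T)$ change the expectations below by $O(1)$. Apply Assumption 1 to (4), and use Lemmas 5 and 6. In the actual run,
$$\mathbb E\sum_tV_t\ge\mathbb E\sum_b\beta_b-RT-K-\frac{(2\Lambda\delta+\zeta+\varepsilon)T+O(1)}r.\tag{6}$$

Now fix $p\in\mathcal P_0$ and consider its constant mechanism. By the tests, the Agent's expected utility is within $\delta T+O(1)$ of $\mathbb E\sum_t\langle U_{p,a^p_t},q_t\rangle$. That of his straightforward strategy is within $\delta T+O(1)$ of $\mathbb E\sum_tu_p(q_t)$. So Assumption 1 gives
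$$\mathbb E\sum_t\mathrm{gap}_p(a_t^p,q_t)\le(\varepsilon+2\delta)T+O(1).$$
By the definition of $\tilde v_p$ and the test $V_{p,a_t^p}$,
$$\mathbb E\sum_tV(a^p_t,p,y_t)\le\mathbb E\sum_t\tilde v_p(q_t)+O\big(\kappa(\varepsilon+\delta)T\big).\tag{7}$$

We have $\sum_t\tilde v_p(q_t)\le\sum_b\beta_b$. Subtract (6) from (7), add $W\le2K+6L+rT$, and apply Lemma 3. ∎

## 6 Bayesian Persuasion

The Receiver (the Agent) chooses $s$ from a finite set $\mathcal S$ and gets $u(s,y)\in[0,1]$. The Sender (the Principal) gets $v(s,y)\in[0,1]$. A policy is a *scheme*, which draws a recommended action from a distribution that depends on $y_t$. The Receiver sees the recommendation before acting.

Let $\mathrm{KG}(q)$ be the Sender's optimal value under the common prior $q$ [Kamenica and Gentzkow, 2011]. It is attained by a scheme that the Receiver is willing to obey. Our benchmark is $\sum_t\mathrm{KG}(q_t)$. Against a Bayesian Receiver who best responds, its expectation bounds the value of every fixed scheme. It also bounds the value of a Sender who sees the Receiver's signals and solves each round's persuasion problem optimally.

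We assume that in each state $y$ the Receiver has a unique best action $s^\circ(y)$, which beats the others by at least $g\in(0,1]$. Define his loss and the Sender's gain relative to that action:
$$\ell(s,y)=u(s^\circ(y),y)-u(s,y),\qquad w(s,y)=v(s,y)-v(s^\circ(y),y).$$
Then $|w|\le\ell/g$. For $0<\eta\le g$, the *adjusted loss* $\tilde\ell=\ell+\eta w$ satisfies
$$0\le(1-\eta/g)\,\ell\le\tilde\ell\le(1+\eta/g)\,\ell\le2.$$
The mechanism will hold the Receiver to a quota of adjusted loss. Among the ways of filling the quota, his true loss is smallest when the Sender's gain is largest. This replaces the payment.

For a scheme $p$, let $\ell[p],\tilde\ell[p],v[p]\in\mathbb R^{\mathcal Y}$ be the expected values in each state when $p$ is obeyed. Identify $s\in\mathcal S$ with the scheme that always recommends it. Let $\dagger$ be the scheme that recommends the Sender's favorite action in each state. Define
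$$c(q)=\min_{d\in\mathcal S\cup\{\dagger\}}\langle\tilde\ell[d],q\rangle,$$
and let $d(q)$ be a minimizer. Let $p(q)$ maximize $\langle v[p],q\rangle$ over schemes with $\langle\tilde\ell[p],q\rangle=c(q)$. This is a linear program, and $d(q)$ is feasible for it.

**Algorithm 2.** Set $K=4\delta T+\sqrt{2T\ln T}$ and $X=0$. While $X\ge-K$, receive a report $\hat q_t$, use the scheme $p(\hat q_t)$, observe the action $s_t$, and update
$$X\leftarrow X+\tilde\ell(s_t,y_t)-\langle\tilde\ell[d(\hat q_t)],y_t\rangle.$$
Once $X<-K$, stay silent for the remaining rounds. Pay nothing.

We take $L=T$. The four tests are $\frac12\tilde\ell[d(\hat q_t)]$, $\frac12\tilde\ell[p(\hat q_t)]$, $v[p(\hat q_t)]$ and $\frac12\tilde\ell[s_t^0]$. In silent rounds we set $\hat q_t=q_t$ and $s^0_t=s_t$. In other rounds, $s_t^0$ is the Receiver's fixed best response to $q_t$.

**Theorem 3.** *Suppose that Assumptions 1 and 2 hold for Algorithm 2, and that $\xi=\varepsilon+\delta+\sqrt{\ln T/T}$ is at most $g$. With $\eta=\sqrt{g\xi}$,*
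$$\frac1T\,\mathbb E\sum_t\big(\mathrm{KG}(q_t)-v(s_t,y_t)\big)\le O\big(\sqrt{\xi/g}\big).$$
*For an exactly rational Bayesian Receiver, the bound is $O(g^{-1/2}(\log T/T)^{1/4})$. The implied constants are absolute.*

**Lemma 7.** $\langle v[p(q)],q\rangle\ge\mathrm{KG}(q)-2\eta/g$.

*Proof.* If $d(q)=\dagger$, then $\dagger$ is feasible and the claim is immediate. Otherwise, let $p^*$ attain $\mathrm{KG}(q)$. Obeying $p^*$ is at least as good for the Receiver as any constant action, so
$$c(q)\ge(1-\eta/g)\min_s\langle\ell[s],q\rangle\ge(1-\eta/g)\langle\ell[p^*],q\rangle.$$
Use $p^*$ with probability $\frac{1-\eta/g}{1+\eta/g}\ge1-2\eta/g$, and recommend $s^\circ(y)$ otherwise. This scheme has adjusted loss at most $c(q)$, and value at least $\mathrm{KG}(q)-2\eta/g$.

The adjusted loss of $\dagger$ is at least $c(q)$. So mixing with $\dagger$ brings the adjusted loss to exactly $c(q)$, and it does not lower the value. ∎

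*Proof of Theorem 3.* Consider the straightforward run. Since $p(q_t)$ and $d(q_t)$ have the same adjusted loss under $q_t$, each increment of $X$ equals
$$\big(\tilde\ell(s_t,y_t)-\langle\tilde\ell[p(q_t)],y_t\rangle\big)+\big\langle\tilde\ell[p(q_t)]-\tilde\ell[d(q_t)],\,y_t-q_t\big\rangle.$$
The first term is a martingale difference with range of length at most 2. By the maximal Azuma–Hoeffding inequality, its partial sums stay above $-\sqrt{2T\ln T}$ with probability at least $1-1/T$. By the tests, the partial sums of the second term stay above $-4\delta T$. So with probability at least $1-2/T$, the Sender never falls silent. The tests and Lemma 7 then give
$$\mathbb E\sum_t\tilde\ell(s_t,y_t)\le\mathbb E\sum_tc(q_t)+O(\delta T),\qquad\mathbb E\sum_tv(s_t,y_t)\ge\mathbb E\sum_t\mathrm{KG}(q_t)-O(\eta/g+\delta)T.$$

Now consider the actual run, and let $\theta$ be the last round that is not silent. After that round, $X\ge-K-2$. Hence
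$$\sum_t\tilde\ell(s_t,y_t)\ge\sum_{t\le\theta}\langle\tilde\ell[d(\hat q_t)],y_t\rangle+\sum_{t>\theta}\langle\tilde\ell[s_t^0],y_t\rangle-K-2.$$
When the tests pass, the right side is at least $\sum_tc(q_t)-6\delta T-K-2$.

So the expected total of $\tilde\ell$ in the actual run is at least its straightforward value minus $O(K)$. By Assumption 1, the expected total of $\ell$ is at most its straightforward value plus $\varepsilon T$. Since $\eta w=\tilde\ell-\ell$, the expected total of $w$ is at least its straightforward value minus $O(\xi T/\eta)$. The same holds for $v$, because $v-w$ depends only on the state. The total error per round is $O(\eta/g+\xi/\eta)=O(\sqrt{\xi/g})$. ∎

The recommendations need not be persuasive round by round. The Receiver has reason to follow them because he values future information.

Consider the standard example of a prosecutor and a judge, with prior probability of guilt $0.3$. The prosecutor gets $0.6$ against an uninformed judge and $0.3$ against a fully informed one. So the cost of informational robustness in the bound of Camara et al. is at least $0.3$. Theorem 3 gives vanishing regret.

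## 7 Weaker Feedback

In this section the Agent is Bayesian. The proofs are in Appendix C.

**Proposition 2 (Rare Audits Suffice).** *Suppose that an $n$-round mechanism has $W\le\rho n$, and policy regret at most $R_0$ against all $\varepsilon$-rational Bayesian Agents in all environments. Then, for every $k$, some $kn$-round mechanism has $W\le\rho kn$ and the same guarantee. It observes the action and the state in only one out of every $k$ rounds.*

Thus the limit $R^*$ is attainable even if the Principal inspects only $O(\sqrt T)$ rounds of her choice.

Next, suppose that she only ever observes $h(p_t,a_t,y_t)$, for a fixed function $h$. Taking $h=y_t$ gives the feedback of Collina et al. [2023]. Taking $h=V(a_t,p_t,y_t)$ gives bandit feedback.

**Theorem 4 (Reduction to I.I.D. Environments).** *Fix $h$, let $\varepsilon,\rho\in(0,1]$, and let $R_0\ge0$. Suppose that an $n$-round mechanism has $W\le\rho n$, and policy regret at most $R_0$ against all $\varepsilon$-rational Bayesian Agents in all i.i.d. environments.*

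*Then for every $\gamma>0$ there is an $\varepsilon'>0$ such that the following holds for all large $T$. Some $T$-round mechanism with the same feedback has $W\le\rho T$, and policy regret at most $R_0+\gamma$ against all $\varepsilon'$-rational Bayesian Agents in all environments.*

This reduction is not efficient.

## 8 Impossibility Results

**Theorem 5.** *Let $0\le R_0<R^*$. There are a constant $\tau>0$ and two i.i.d. environments with the same state distribution, such that the following holds for all $T$ and all $\rho\ge0$, $\varepsilon>0$ with $\rho+\varepsilon\le\tau$. Every mechanism with $W\le\rho T$ has policy regret greater than $R_0$ against some $\varepsilon$-rational Bayesian Agent in one of the two environments.*

*Proof.* Choose $\nu$ with $R(\nu)>R_0$, and let $\pi$ be its sum. By compactness, there is a $\tau>0$ such that the minimum defining $R(\nu)$ still exceeds $R_0$ when the constraint is relaxed to $u\ge u'-\tau$.

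In the first environment, states are drawn from $\pi$ and there is no signal. In the second, signal and state are drawn from $\nu$. Under each constant mechanism, let the Agent best respond and break ties for the Principal. The benchmarks are then $B(\pi)$ and $B(\nu)$.

Under the given mechanism, fix an $\varepsilon$-optimal strategy in each environment. Let $(u',v')$ and $(u,v)$ be the resulting expected payoffs per round, excluding $W$. Given $x_t$, the state $y_t$ is independent of $(p_t,a_t)$. Hence $(u',v')\in F(\pi)$ and $(u,v)\in F(\nu)$.

The informed Agent could ignore his signals and copy the uninformed one, so $u+\rho+\varepsilon\ge u'$. Therefore $\max(B(\pi)-v',B(\nu)-v)>R_0$. The payment can only add to the regret. ∎

**A game with a positive price.** Let $\mathcal Y=\mathcal A=\{0,1\}$, and let $\mathcal P=\mathcal P_0$ consist of two policies.

- The *safe* policy gives $(U,V)=(1,3/4)$.
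- The *risky* policy gives $(1/2,1)$ if $a=y$, and $(0,0)$ otherwise.

Let $\pi$ be uniform and let $\nu$ reveal the state. Then $B(\pi)=3/4$ and $B(\nu)=1$.

Regret at most $R_0$ against the uninformed Agent allows the risky policy with probability at most $4R_0$. This forces $u'\ge1-3R_0$. Regret at most $R_0$ against the informed Agent allows the safe policy with probability at most $4R_0$. This forces $u\le1/2+2R_0$. Since $u\ge u'$, we get $R^*\ge1/10$.

**The payment cannot be dropped in every game.** If $U$ is constant, then $R^*=0$. Without a payment, however, every strategy is rational. The Agent may then help the Principal under the constant mechanisms and hurt her under the deployed one.

## 9 Discussion and Conclusion

When actions and states can be checked after the fact, the cost of having no prior has a simple description. It is the cost of giving an informed Agent no reason to pretend that he knows only the prior. This cost is zero for contracts, and persuasion admits vanishing regret against a stronger benchmark and without money.

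Several questions remain. We do not know the optimal rates, or whether the dependence on $H$ is necessary. When actions are completely hidden, an Agent can conceal his information and still act on it. Theorem 4 reduces that case to i.i.d. environments, but we have no formula for its value. For this reason our explicit bounds do not subsume those of Collina et al. [2023], whose Principal never sees an action. The case of several Agents is also open.

## References

- K. Amin, A. Rostamizadeh, U. Syed. Learning prices for repeated auctions with strategic buyers. NeurIPS, 2013.
- P. Auer, N. Cesa-Bianchi, Y. Freund, R. Schapire. The nonstochastic multiarmed bandit problem. *SIAM J. Computing*, 2002.
- D. Blackwell. An analog of the minimax theorem for vector payoffs. *Pacific J. Mathematics*, 1956.
- S. Bubeck, N. Cesa-Bianchi. Regret analysis of stochastic and nonstochastic multi-armed bandit problems. *Foundations and Trends in Machine Learning*, 2012.
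- M. Camara, J. Hartline, A. Johnsen. Mechanisms for a no-regret agent: Beyond the common prior. FOCS, 2020.
- S. Chassang. Calibrated incentive contracts. *Econometrica*, 2013.
- N. Collina, V. Gupta, A. Roth. Repeated contracting with multiple non-myopic agents: Policy regret and limited liability. arXiv:2402.17108, 2024.
- N. Collina, A. Roth, H. Shao. Efficient prior-free mechanisms for no-regret agents. arXiv:2311.07754, 2023.
- A. Drucker. High-confidence predictions under adversarial uncertainty. *ACM Trans. Computation Theory*, 2013.
- J. Green, J.-J. Laffont. Partially verifiable information and mechanism design. *Review of Economic Studies*, 1986.
- A. Hoffman. On approximate solutions of systems of linear inequalities. *J. Research of the National Bureau of Standards*, 1952.
- M. Jackson, H. Sonnenschein. Overcoming incentive constraints by linking decisions. *Econometrica*, 2007.
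- A. Jain, V. Perchet. Calibrated forecasting and persuasion. EC, 2024.
- E. Kamenica, M. Gentzkow. Bayesian persuasion. *American Economic Review*, 2011.
- T. Lin, Y. Chen. Generalized principal-agent problem with a learning agent. ICLR, 2025.
- G. Noarov, R. Ramalingam, A. Roth, S. Xie. High-dimensional prediction for sequential decision making. arXiv:2310.17651, 2023.
- M. Qiao, G. Valiant. A theory of selective prediction. COLT, 2019.
- R. Radner. Repeated principal-agent games with discounting. *Econometrica*, 1985.
- J. Renault, E. Solan, N. Vieille. Dynamic sender–receiver games. *J. Economic Theory*, 2013.
- L. Savage. Elicitation of personal probabilities and expectations. *JASA*, 1971.
- I. A. Vurankaya, U. Topcu. Learning to persuade privately informed receivers. arXiv:2607.28342, 2026.

## A Proofs from Section 3

*Proof of Lemma 1.* (a) Assumption 1 is immediate. For each test, $\langle f_t,y_t-q_t\rangle$ is a martingale difference with range of length at most 2. By the maximal Azuma–Hoeffding inequality, a given test fails on a given block with probability at most $2e^{-\delta^2L/2}$. Take $\delta=\sqrt{2\ln(2NT^2)/L}$ and apply a union bound.

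(b) This is the standard minimax construction of unbiased forecasts (see Noarov et al. [2023]). The learner plays straightforwardly under every mechanism, so $\varepsilon=0$. Each test is then a function of $q_t$ that is determined by the earlier forecasts and states.

In each block, the learner runs Hedge over the $N$ tests and their negations, with gains $\langle f_t,y_t-q_t\rangle$. Let $G_t(q)$ be the weighted average of these tests at forecast $q$. Let $Q$ be a finite $1/T$-net of $\Delta(\mathcal Y)$ in $\ell_1$.

For every distribution $\pi$, the nearest $q\in Q$ satisfies $\langle G_t(q),\pi-q\rangle\le1/T$. By the minimax theorem, some distribution on $Q$ satisfies $\mathbb E_q\langle G_t(q),y-q\rangle\le1/T$ for all $y$. The learner draws $q_t$ from this distribution. Formally, the draw is his signal $x_t$.

On every initial segment of the block, Hedge bounds the sum for each signed test by $\sum_t\langle G_t(q_t),y_t-q_t\rangle+O(\sqrt{L\log N})$. By the maximal Azuma–Hoeffding inequality, with probability $1-T^{-2}$ this last sum is $O(\sqrt{L\log T})$ on all initial segments. A union bound over blocks finishes the proof. ∎

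## B Proofs from Section 5

*Proof of Lemma 2.* The objective defining $\varphi=\varphi_{\mu,p}$ is sublinear and $(1+\mu)$-Lipschitz in $\nu$. The constraints describe a convex cone in $(\nu,\pi)$. So $\varphi$ is sublinear.

By (1), an optimal $\nu\in\mathcal K_p(\pi)$ lies within $H\|\pi-\pi'\|_1$ of $\mathcal K_p(\pi')$. So $\varphi$ is Lipschitz with constant $H(1+\mu)\le\Lambda$.

The function $x\mapsto\min_{\pi\ge0}[\varphi(\pi)+\Lambda\|x-\pi\|_1]$ is a sublinear, $\Lambda$-Lipschitz extension of $\varphi$ to $\mathbb R^{\mathcal Y}$. Any subgradient of it at $q$ has the required properties. The extension is the value of a linear program of polynomial size, and a dual solution gives a subgradient. ∎

*Proof of Lemma 4.* (i) Take $z=(p,a)$ in the term for $a$. This gives $\varphi_{\mu,p}(q)\ge\min_\nu\sum_au_p(\nu_a)\ge u_p(q)$. For the upper bound, every coordinate of $U_z+\mu(V_z-V_{p,a})$ is at most $1+\mu$.

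(ii) Let $a$ attain $\tilde v_p(q)$, and put $\gamma=\mathrm{gap}_p(a,q)$. Let $\nu_a=q$, and let the other components of $\nu$ be zero. By (1), $\nu$ lies within $H\gamma$ of $\mathcal K_p(q)$. So
$$\varphi_{\mu,p}(q)\le\max_z\langle U_z+\mu V_z,q\rangle-\mu\langle V_{p,a},q\rangle+(1+\mu)H\gamma.$$
Since $\mu\ge r$, we have $(1+\mu)H\le2H\mu/r\le\mu\kappa$. This proves (ii).

(iii) Let $a'$ attain $\tilde v_{p'}(q)$, and put $\gamma=\mathrm{gap}_{p'}(a',q)$. Apply (1) as in (ii), and take the $a'$ component of the resulting point. This is a vector $\pi\ge0$ with $\mathrm{gap}_{p'}(a',\pi)=0$ and $\|\pi-q\|_1\le H\gamma$. So (2) holds at $\pi$.

Since $R\le1$, the three terms of (2) have Lipschitz constants at most $2H/r$, $2/r$ and $2/r$. Hence, at $q$, the left side of (2) is at least $-6H^2\gamma/r\ge-\lambda\kappa\gamma$. Substituting $\tilde v_{p'}(q)=\langle V_{p',a'},q\rangle-\kappa\gamma$ gives (iii). ∎

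## C Proofs from Section 7

*Proof of Proposition 2.* Let $\sigma$ be the $n$-round mechanism. Divide time into $n$ groups of $k$ rounds. In every round of group $i$, play round $i$ of $\sigma$ with fresh coins. As the history of $\sigma$, use the audited rounds of the earlier groups. At the end of the group, choose one of its rounds $t_i$ uniformly at random, announce it, and audit it. Pay $k$ times the payment of $\sigma$.

Consider the $n$-round environment whose $i$-th state is $y_{t_i}$ and whose $i$-th signal is $(t_i,x_{1:t_i},y_{1:t_i-1})$. A strategy in the long game induces one in this short game, by simulating the unaudited rounds privately. A strategy in the short game induces one in the long game, by treating every round as if it were the audited one.

The index $t_i$ is uniform, and independent of the environment and of the play in group $i$. So both maps preserve both parties' expected payoffs per round. The same is true under the constant mechanisms. Hence an $\varepsilon$-rational Agent in the long game induces an $\varepsilon$-rational Agent in the short game with the same policy regret. ∎

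*Proof of Theorem 4.* Let $\sigma$ be the $n$-round mechanism. Fix $\theta>0$ and integers $k,m$, and put $M=kn+1$.

Partition $\Delta(\mathcal Y)$ into $J$ cells of $\ell_1$-diameter at most $\theta$. Let $j_t$ be the cell containing $q_t$. An interval $I$ of rounds defines an experiment
$$\nu^I_j=\frac1{|I|}\sum_{t\in I:\,j_t=j}q_t.$$
Discard fewer than $M^m$ rounds, and split the rest into $M^m$ equal intervals. These are the leaves of a complete $M$-ary tree of intervals.

*The mechanism.* The Principal draws a level uniformly from $\{0,\dots,m-1\}$ and announces it. She treats each interval at that level as follows.

- In its first child, she offers a fixed policy.
- She splits the other children into $k$ groups of $n$ consecutive children.
- In each group she runs independent copies of $\sigma$, as many as there are rounds in a child.
- At the start of each child, she draws and announces a uniformly random bijection between its rounds and the copies. Each copy plays its next step in its assigned round.

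She pays the sum of the copies' payments.

*Children look alike.* Fix the forecasts and follow a uniformly random path down the tree. The experiments along the path form a martingale with Euclidean norm at most 1. So its expected squared increments sum to at most 1.

For a uniform interval $I$ at a uniform level, the sum of $\|\nu^{I'}-\nu^I\|_2^2$ over its children $I'$ therefore has mean at most $M/m$. It follows that the largest $\ell_1$ distance between the experiments of the first child and of another child has mean at most $2\sqrt{MJ|\mathcal Y|/m}$.

*Each copy is nearly i.i.d.* Fix a copy, and let $I_1,\dots,I_n$ be its children. Condition on the level, and on the signals and states up to the end of the first child of the copy's interval. This fixes the experiment $\nu$ of that first child. Let $\mathcal E_\nu$ be the i.i.d. environment in which signal and state have law $\nu$.

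For each step of the copy, record the cell, message, policy, announcement, action and state. The following hold under any strategy of the Agent.

1. Given the earlier records, the law of the cell at step $i$ is the conditional expectation of the cell marginal of $\nu^{I_i}$. This is because the copy's round in $I_i$ is drawn uniformly and independently.
2. The policy and announcement are drawn according to $\sigma$.
3. Given all records before it, the law of the state lies in the convex hull of the current cell. It is therefore within $\theta$ of the corresponding law in $\mathcal E_\nu$.

Define a *simulated strategy* in $\mathcal E_\nu$, which draws each message and action from its conditional law given the earlier records. Couple the two sequences of records step by step. Their total variation distance is at most
$$\sum_{i=1}^n\mathbb E\|\nu^{I_i}-\nu\|_1+n\theta.$$
Conversely, the Agent can play any strategy for $\mathcal E_\nu$ in the copy, using $j_t$ as his signal, and the same bound applies. He can do so in all copies at once.

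*Conclusion.* Put
$$e=2n\sqrt{MJ|\mathcal Y|/m}+n\theta+1/k+M^m/T.$$
Average over the copies and the conditioning. The Agent's utility per round is within $O(e)$ of that of the simulated strategies. He could obtain the average optimal value of $\sigma$ in $\mathcal E_\nu$, up to $O(e)$. So if he is $\varepsilon'$-rational, the simulated strategies are suboptimal by at most $\varepsilon'+O(e)$ on average. By Markov's inequality, all but an $O((\varepsilon'+e)/\varepsilon)$ fraction of them are $\varepsilon$-optimal.

The same argument applies to the constant mechanism for any $p\in\mathcal P_0$, with the same division into copies drawn for the analysis. Whenever both simulated strategies of a copy are $\varepsilon$-optimal, the hypothesis bounds the regret to $p$ in $\mathcal E_\nu$ by $R_0$. Hence
$$\mathrm{PR}\le R_0+O\big((\varepsilon'+e)/\varepsilon\big).$$
Choose $\varepsilon'$, $\theta$ and $1/k$ small, then $m$ large, and then $T$ large. ∎
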